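# The sine-Gordon measure from two Cameron–Martin shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubinelli, Hairer, Oh and Zine used stochastic quantization to prove that, for $0<\beta^2<4\pi$, the cutoff massive sine-Gordon measures have subsequential limits on the torus and on the plane. We give a short elementary proof. It rests on a bound for the Laplace transform that depends neither on the cutoff nor on the size of the coupling constant. The proof works for every $\beta\neq0$ and for both signs of the coupling, including the sign for which the classical Gaussian bound is false.

## 1. Introduction

### 1.1. The theorem

Let $\Lambda=\mathbb T_L^2=(\mathbb R/2\pi L\mathbb Z)^2$. Let $\mu$ be the centred Gaussian measure on $\mathcal D'(\Lambda)$ with covariance $G=(1-\Delta)^{-1}$. We identify distributions on $\Lambda$ with periodic distributions on $\mathbb R^2$.

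Let $\Pi_N$ be the Fourier multiplier with symbol $\chi(\cdot/N)$, where $\chi$ is an even Schwartz function with $0\le\chi\le1$ and $\chi(0)=1$. As in [GHOZ], define the probability measures
$$
\rho_{L,N}(du)\propto\exp\Big(\frac{\gamma_{L,N}}{\beta}\int_\Lambda\cos(\beta\Pi_Nu)\,dx\Big)\mu(du),
\qquad
\gamma_{L,N}=e^{\frac{\beta^2}{2}\mathbb E_\mu[(\Pi_Nu(0))^2]}.
$$
Here $\beta\in\mathbb R\setminus\{0\}$, so the coupling $\gamma_{L,N}/\beta$ can have either sign.

Write $\mathcal C^s$ for the closure of the test functions in the Besov space $B^s_{\infty,\infty}$. The weighted space $\mathcal C^s_{\lambda,M}$ of [GHOZ] is the completion of $C_c^\infty(\mathbb R^2)$ under the norm
$$
\|u\|_{\mathcal C^s_{\lambda,M}}=\sum_{j\ge0}e^{-\lambda j}\|\chi^M_ju\|_{\mathcal C^s(\mathbb R^2)}.
$$
Here $M$ is large and $(\chi_j^M)$ is a smooth $M$-adic partition of unity. The function $\chi_j^M$ is supported in $\{|x|\le 2M^{j+1}\}$, and each of its derivatives is bounded uniformly in $j$.

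**Theorem 1.** *Let $\beta\ne0$, $\delta>0$ and $\lambda>2\log M$. If $\beta>0$, any $\lambda>0$ is allowed.*

1. *For every $L>0$, a subsequence of $(\rho_{L,N})_{N\in\mathbb N}$ converges weakly on $\mathcal C^{-\delta}(\mathbb T_L^2)$ to a probability measure $\rho_L$.*
2. *However the limits $\rho_L$ are chosen, every sequence $L_j\to\infty$ has a subsequence along which $\rho_{L_j}$ converges weakly to a probability measure, both on $\mathcal D'(\mathbb R^2)$ and on $\mathcal C^{-\delta}_{\lambda,M}$.*

For $0<\beta^2<4\pi$ this gives Theorems 1.1 and 1.2 of [GHOZ]. It also gives the refinement stated after them, namely convergence on $\mathcal C^{-\delta}_{\lambda,M}$ for some $\lambda,M\gg1$.

### 1.2. Previous results

The proof in [GHOZ] uses the invariance of $\rho_{L,N}$ under a stochastic heat equation. It combines volume-dependent moment bounds for imaginary multiplicative chaos with Schauder and product estimates. These yield a global a priori bound for the equation, and then a weighted version of that bound.

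In finite volume, the construction for $\beta^2<4\pi$ goes back to Fröhlich [F]. Short modern arguments use the variational method [ORSW] or martingales [LRV]. Constructions for the whole range $\beta^2<8\pi$ and all real couplings are given in [P] and [BRV]. In infinite volume there are also constructions by stochastic control for $\beta^2<4\pi$ [Ba] and by forward-backward SDEs for $\beta^2<6\pi$ [GM].

For **positive** coupling, the shortest route we know in the literature uses the Gaussian bound of Fröhlich and Park [FP]:
$$
\mathbb E_\rho\, e^{(u,f)}\le e^{\frac12(f,Gf)}. \tag{1}
$$
It follows from monotonicity in the coupling, which is proved by Ginibre's method of duplicate variables; see [KP, §5.2]. The inequalities of [FP] are used in [BW, Theorem 1.7] to construct the infinite-volume measure for $\beta^2<6\pi$. For positive coupling, tightness for all $\beta$ is implicit in [FP]; compare [BMW, §1.4 and Appendix C].

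That route does not cover the theorem of [GHOZ] as stated, because (1) is false for negative coupling (Remark 1 below).

### 1.3. What is new

We prove Theorem 1 for both signs from one estimate, which removes the ultraviolet and volume cutoffs together. The argument has two steps.

* Two Cameron–Martin shifts give (1) up to a factor $e^{C|\Lambda|}$, for any phase in the cosine. For positive coupling the factor is $1$, and tightness follows at once.
* Jensen's inequality and translation invariance turn this volume-dependent bound into a local bound that is uniform in the volume.

There is no dynamics, multiplicative chaos, renormalization group or duplication of variables, and no estimate on the size of the partition function. Section 3 is the whole proof.

We claim no novelty for (1) itself. Shifting the field inside a charge expansion is standard for lattice Coulomb gases [FS]. The two inequalities in the proof of Lemma 3 are analogues of classical bounds for Gaussian sums over shifted lattices; compare [Bn]. Our contribution is to combine them with the localization step into a complete short proof. To our knowledge, Theorem 2 below is new in this generality for a nonzero phase.

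## 2. A uniform tightness theorem

Let $\Pi$ be convolution with any real $\eta\in C^\infty(\Lambda)$ of integral $1$. For $z\ge0$ and $|\theta|\le\pi$, consider the translation-invariant probability measure
$$
\rho(du)\propto\exp\Big(z\int_\Lambda\cos(\beta\Pi u+\theta)\,dx\Big)\mu(du). \tag{2}
$$
The measure $\rho_{L,N}$ has this form with $z=\gamma_{L,N}/|\beta|$. Its phase is $\theta=0$ if $\beta>0$, and $\theta=\pi$ if $\beta<0$.

Let $P_k$, $k\ge0$, be the usual Littlewood–Paley projections. Their symbols $\varphi_k\in C_c^\infty(\mathbb R^2)$ are real and radial. For $k\ge1$ we have $\varphi_k=\varphi(2^{-k}\cdot)$, where $\varphi$ vanishes near $0$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, set
$$
\|u\|_{s,p,a}=\sup_{k\ge0}\,2^{ks}\,\|\langle x\rangle^{-a}P_ku\|_{L^p(\mathbb R^2)}.
$$
Let $\mathcal C^s_a$ be the closure of $C_c^\infty(\mathbb R^2)$ under $\|\cdot\|_{s,\infty,a}$. It is a separable Banach space.

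**Theorem 2.** *Fix $\beta\ne0$, $L_0>0$, $\delta>0$ and $a>2$. The family of all measures (2), with $L\ge L_0$ and with $\eta,z,\theta$ arbitrary, is tight on $\mathcal C^{-\delta}_a$. The subfamily with $\theta=0$ is tight for every $a>0$.*

Besides Prokhorov's theorem, we use three textbook facts. The first is the Cameron–Martin formula [Bo, §2.4]. For the other two see [ET, §4.2] and [T, Chapter 6].

**(A)** For real $f\in C^\infty(\Lambda)$ and bounded measurable $F$,
$$
\mathbb E_\mu\big[e^{(u,f)}F(u)\big]=e^{\frac12(f,Gf)}\,\mathbb E_\mu F(u+Gf).
$$

**(B)** If $p\ge1$, $s-2/p>s'$ and $b<a$, then balls for $\|\cdot\|_{s,p,b}$ are relatively compact in $\mathcal C^{s'}_a$.

**(C)** The norm $\|u\|_{s,\infty,a}$ is equivalent to $\|\langle x\rangle^{-a}u\|_{B^s_{\infty,\infty}}$. Consequently, for $g\in C_c^\infty(\mathbb R^2)$ and an integer $r>|s|$,
$$
\|gu\|_{B^s_{\infty,\infty}}\le C\,\|\langle x\rangle^ag\|_{C^r}\,\|u\|_{s,\infty,a}.
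$$

Fact (C) is used only to pass to the particular norm of [GHOZ].

## 3. Proofs

### 3.1. The Laplace transform

**Lemma 3.** *Let $\rho$ be as in (2) and put $c=\theta/\beta$. For every real $f\in C^\infty(\Lambda)$,*
$$
\mathbb E_\rho\,e^{(u,f)}\le\exp\Big(\tfrac12(f,Gf)+\tfrac12c^2|\Lambda|\Big).
$$

*Proof.* Put $W(u)=\exp\big(z\int_\Lambda\cos(\beta\Pi u)\,dx\big)$. For real smooth $h$, put $Z(h)=\mathbb E_\mu W(u+h)$. Since $\Pi c=c$, the density of $\rho$ is $W(u+c)/Z(c)$. By (A),
$$
\mathbb E_\rho\,e^{(u,f)}=e^{\frac12(f,Gf)}\,\frac{Z(c+Gf)}{Z(c)}. \tag{3}
$$

*The numerator is at most $Z(0)$.* Expand the exponential and write each cosine as a sum of two complex exponentials:
$$
Z(h)=\sum_{n\ge0}\frac{(z/2)^n}{n!}\sum_{q\in\{\pm1\}^n}\int_{\Lambda^n}e^{i\beta\sum_jq_j\Pi h(x_j)}\;\mathbb E_\mu\Big[e^{i\beta\sum_jq_j\Pi u(x_j)}\Big]\,dx. \tag{4}
$$
The interchange of sum and expectation is justified because the $n$-th term of the exponential series is bounded by $(z|\Lambda|)^n/n!$. Each expectation in (4) is a value of the characteristic function of a centred Gaussian variable, so it is positive. The factor containing $h$ has modulus $1$. Hence $Z(h)\le Z(0)$.

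*The denominator is at least $e^{-c^2|\Lambda|/2}Z(0)$.* Apply (A) with the constant function $f=c$, for which $Gf=c$. Both $\mu$ and $W$ are invariant under $u\mapsto-u$, so
$$
e^{\frac12c^2|\Lambda|}Z(c)=\mathbb E_\mu\big[e^{(u,c)}W(u)\big]=\mathbb E_\mu\big[\cosh\big((u,c)\big)W(u)\big]\ge Z(0).
$$
Inserting both bounds in (3) proves the lemma. ∎

### 3.2. A bound uniform in the volume

**Lemma 4.** *Let $1\le p<\infty$. Suppose that $b>2$, or that $\theta=0$ and $b>2/p$. Then, for $L\ge L_0$,*
$$
\sup_{k\ge0}\ \mathbb E_\rho\|\langle x\rangle^{-b}P_ku\|_{L^p(\mathbb R^2)}\le C(\beta,L_0,p,b).
$$

*Proof.* Constants in this proof do not depend on $k,L,\eta,z,\theta$. Let $X=P_ku$. Each $X(x)$ is the pairing of $u$ with a real trigonometric polynomial.

By Poisson summation, the covariance of $X$ under $\mu$ is the periodization of
$$
R_k(x)=\frac1{(2\pi)^2}\int_{\mathbb R^2}\frac{\varphi_k(\xi)^2}{1+|\xi|^2}\,e^{ix\cdot\xi}\,d\xi .
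$$
The symbol and its derivatives of order at most $3$ are $O(4^{-k})$, and they are supported in a set of area $O(4^k)$. Integration by parts gives $|R_k(x)|\le C\langle x\rangle^{-3}$. Thus
$$
\big|\mathbb E_\mu[X(x)X(y)]\big|\le C\sum_{n\in2\pi L\mathbb Z^2}\langle x-y-n\rangle^{-3}. \tag{5}
$$

**The case $\theta=0$.** Lemma 3 and (5) give $\mathbb E_\rho e^{\pm X(x)}\le C$. Hence $\mathbb E_\rho|X(x)|^p\le C$. Integrating against $\langle x\rangle^{-bp}$ proves the claim.

**General $\theta$.** Tile the plane by a grid of squares of side $2\pi L/\lceil2\pi L\rceil$. This side lies between $\min(2\pi L_0,\frac12)$ and $1$. The torus consists of $m=\lceil2\pi L\rceil^2$ tiles $Q_1,\dots,Q_m$, and $|\Lambda|\le m$.

Choose points $x_i\in Q_i$ and signs $\varepsilon_i=\pm1$. The points $x_j+n$, with $1\le j\le m$ and $n\in2\pi L\mathbb Z^2$, occupy each tile of the plane exactly once. So (5) gives
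$$
\operatorname{Var}_\mu\Big(\sum_i\varepsilon_iX(x_i)\Big)\le C\sum_i\sum_{j,n}\langle x_i-x_j-n\rangle^{-3}\le Cm .
$$
Apply Lemma 3 to $\sum_i\varepsilon_iX(x_i)$ and sum over the $2^m$ choices of signs. Since $|c|\le\pi/|\beta|$, we obtain
$$
\mathbb E_\rho\prod_{i=1}^me^{|X(x_i)|}\le e^{Km},\qquad K=K(\beta,L_0).
$$
Now average each $x_i$ over $Q_i$. The result is
$$
\mathbb E_\rho\exp\Big(\sum_{i=1}^mY_{Q_i}\Big)\le e^{Km},
\qquad\text{where}\quad
Y_Q=\log\Big(\frac1{|Q|}\int_Qe^{|X|}\,dx\Big)\ge0 .
$$
Jensen's inequality gives $\sum_i\mathbb E_\rho Y_{Q_i}\le Km$. By translation invariance all the $Y_Q$ have the same law. Therefore $\mathbb E_\rho Y_Q\le K$ for every tile $Q$.

Since $t\le pe^{t/p}$ for all real $t$, we have $|X|\le Y_Q+p\,e^{(|X|-Y_Q)/p}$. By the definition of $Y_Q$, the last exponential has $L^p(Q)$ norm $|Q|^{1/p}\le1$. Hence $\|X\|_{L^p(Q)}\le Y_Q+p$. Summing over the tiles and using $b>2$,
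$$
\mathbb E_\rho\|\langle x\rangle^{-b}X\|_{L^p(\mathbb R^2)}\le(K+p)\sum_Q\sup_{x\in Q}\langle x\rangle^{-b}\le C. \qquad ∎
$$

### 3.3. Conclusion

*Proof of Theorem 2.* Choose $b\in(2,a)$, or $b\in(0,a)$ for the subfamily with $\theta=0$. Choose an integer $p\ge1$ with $2/p<\min(b,\delta/2)$. By Lemma 4,
$$
\mathbb E_\rho\|u\|_{-\delta/2,\,p,\,b}\le\sum_{k\ge0}2^{-k\delta/2}\,\mathbb E_\rho\|\langle x\rangle^{-b}P_ku\|_{L^p}\le C,
$$
uniformly over the family. By (B), balls for this norm are relatively compact in $\mathcal C_a^{-\delta}$. Markov's inequality gives tightness. ∎

*Proof of Theorem 1.* Choose $a<\lambda/\log M$ with $a>2$, or with $a>0$ if $\beta>0$.

1. Fix $L$. On $2\pi L$-periodic distributions, $\|\cdot\|_{-\delta,\infty,a}$ is equivalent to the norm of $\mathcal C^{-\delta}(\mathbb T^2_L)$. Indeed, the weight is at most $1$ and is bounded below on a period cell. So $\mathcal C^{-\delta}(\mathbb T_L^2)$ is the closed subspace of periodic elements of $\mathcal C_a^{-\delta}$. By Theorem 2 with $L_0=L$, the sequence $(\rho_{L,N})_N$ is tight on this subspace. Prokhorov's theorem gives a convergent subsequence.

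2. By Theorem 2 and Prokhorov's theorem, the weak closure of $\{\rho_{L,N}:L\ge1,\ N\in\mathbb N\}$ among probability measures on $\mathcal C_a^{-\delta}$ is sequentially compact. It contains every $\rho_L$ with $L\ge1$. So a subsequence of $(\rho_{L_j})$ converges weakly on $\mathcal C_a^{-\delta}$. This space embeds continuously in $\mathcal D'(\mathbb R^2)$. It also embeds continuously in $\mathcal C^{-\delta}_{\lambda,M}$, because (C) gives
$$
\|u\|_{\mathcal C^{-\delta}_{\lambda,M}}\le C\sum_{j\ge0}(e^{-\lambda}M^a)^j\,\|u\|_{-\delta,\infty,a},
$$
and $e^{-\lambda}M^a<1$. Continuous maps preserve weak convergence. ∎

**Remark 1.** The Gaussian bound (1) fails whenever $z>0$ and $\theta\ne0$. Take $f=-c$ in (3). The ratio of partition functions is then $Z(0)/Z(c)$. This exceeds $1$, because replacing $h=0$ by $h=c$ multiplies the $n=1$ term of (4) by $\cos\theta<1$ and increases the modulus of no other term.

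**Remark 2.** Like the theorems of [GHOZ], Theorem 1 is a compactness statement. It asserts neither uniqueness nor non-Gaussianity of the limits, which is why it needs no restriction on $\beta$. For $\beta<0$ and $\beta^2<4\pi$, the method of [GHOZ] also yields higher moments and smaller values of $\lambda$ than ours. These are not part of their statements, and we do not reprove them.

## 4. Complement: the limit on the torus for $\beta^2<4\pi$

This section is not needed for Theorem 1. It identifies $\rho_L$ in the range of [GHOZ] and shows that no subsequence in $N$ is required. The result is known [F, ORSW]. The proof is a discrete form of the martingale argument of [LRV].

We use Gaussian concentration [BLM, §5.4]. If $F$ is a $\kappa$-Lipschitz function of a standard Gaussian vector, then $\mathbb Ee^{t(F-\mathbb EF)}\le e^{t^2\kappa^2/2}$ for all real $t$. In particular, $\operatorname{Var}F\le\kappa^2$.

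**Proposition 5.** *Let $0<\beta^2<4\pi$ and $L>0$. Then $V_N=\gamma_{L,N}\int_\Lambda\cos(\beta\Pi_Nu)\,dx$ converges in $L^2(\mu)$ to a limit $V$. Moreover, $\rho_{L,N}$ converges in total variation to the probability measure proportional to $e^{V/\beta}\mu$.*

*Proof.* Constants may depend on $L$ and $\beta$. Write $u=\sum_j\omega_j^{-1}g_je_j$. Here $(e_j)$ is the real orthonormal Fourier basis, $(1-\Delta)e_j=\omega_j^2e_j$ with $\omega_j\ge1$, and the $g_j$ are independent standard Gaussians.

Let $u_k$ be the partial sum over $\omega_j<2^k$, so that $u_0=0$. Integrating out the other modes gives the martingale
$$
V_{N,k}:=\mathbb E_\mu[V_N\mid u_k]=e^{\frac{\beta^2}2s_{N,k}}\int_\Lambda\cos(\beta\Pi_Nu_k)\,dx,
$$
where
$$
s_{N,k}=\mathbb E_\mu\big[(\Pi_Nu_k(0))^2\big]\le\frac1{|\Lambda|}\sum_{\omega_j<2^k}\omega_j^{-2}\le\frac{k\log2}{2\pi}+C .
$$

For $k\ge1$, consider the vector of those $g_j$ with $2^{k-1}\le\omega_j<2^k$. Moving it a Euclidean distance $d$ changes $\Pi_Nu_k$ by at most $2^{1-k}d$ in $L^2(\Lambda)$. So $V_{N,k}$ is a Lipschitz function of this vector, with constant at most
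$$
\kappa_k=C\,2^{-k(1-\beta^2/4\pi)},
$$
uniformly in $N$ and $u_{k-1}$. Since $\beta^2<4\pi$, we have $\sum_k\kappa_k^2<\infty$.

Apply Gaussian concentration conditionally to each martingale increment. We have $V_{N,0}=|\Lambda|$, and for fixed $N$ the martingale converges boundedly to $V_N$. Therefore
$$
\mathbb E_\mu e^{tV_N}\le\exp\Big(t|\Lambda|+\frac{t^2}2\sum_{j\ge1}\kappa_j^2\Big),
\qquad
\|V_N-V_{N,k}\|_{L^2(\mu)}^2\le\sum_{j>k}\kappa_j^2 .
$$

For fixed $k$, the variable $V_{N,k}$ involves finitely many modes, and it converges pointwise and boundedly as $N\to\infty$. The second bound then shows that $(V_N)$ is Cauchy in $L^2(\mu)$. The first bound, with $t=2/\beta$, shows that $(e^{V_N/\beta})$ is uniformly integrable. Hence $e^{V_N/\beta}\to e^{V/\beta}$ in $L^1(\mu)$. The limit is positive almost surely, so the normalized densities also converge in $L^1(\mu)$. ∎
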